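\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S^{n\times n}}
\newcommand{\tr}{\operatorname{tr}}
\title{Liouville theorems for degenerate conformal Hessian equations
without conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Entire solutions of degenerate elliptic equations occur as blow-up limits
in fully nonlinear versions of the Yamabe problem. A Liouville theorem for
such solutions was proved by Chang, Gursky and Yang \cite{CGY} for
$\sigma_2$ in $\R^4$, and by Li \cite{Li07} for general conformally
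invariant equations. Li's theorem and its extensions in
\cite{Li09,LNW1,CLL} rest on the method of moving spheres, which needs
invariance under the whole M\"obius group. Here we dispense with that
invariance and weaken the homogeneity of the equation. In this larger class
we determine exactly when the Liouville theorem holds, and we find the
optimal growth exponent of the nonconstant solutions when it fails.

Write $\Sn$ for the real symmetric $n\times n$ matrices, $\Sn_+$ for the
positive definite ones, and $\lambda(M)=(\lambda_1\ge\dots\ge\lambda_n)$ for
the eigenvalues of $M$. We consider nonempty open sets $U\subset\Sn$ with
\begin{gather}
U+\Sn_+\subset U, \label{E}\\
tU\subset U\qquad\text{for }0<t<1. \label{S}
\end{gather}
The symmetry
\begin{equation}
O^{T}UO=U\qquad\text{for all }O\in O(n) \label{O}
\end{equation}
is assumed only where we say so. Condition \eqref{S} holds for every cone,
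and for every convex $U$ with $0\in\overline U$. The standard examples are
$\{M:\lambda(M)\in\Gamma_k\}$, where
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ and $\sigma_j$ is the $j$-th
elementary symmetric function.

For a function $v$ of $n\ge2$ variables and $w=e^v$, put
\[
A[v]=e^{2v}\Big(\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I\Big)
=w\nabla^2w-\frac12|\nabla w|^2I .
\]
If $n\ge3$ and $u=e^{-\frac{n-2}2v}$, this is the conformal Hessian $A^u$ of
\cite{Li07}. Our equation is
\begin{equation}
A[v]\in\partial U. \label{eq}
\end{equation}
It reads $F(A^u)=0$ when $F$ is positive in $U$ and zero on $\partial U$.
Solutions are taken in the viscosity sense of \cite{Li09}.

\begin{Def}
A continuous function $v$ is a subsolution of \eqref{eq} if
$A[\varphi](x)\in\overline U$ whenever $\varphi\in C^2$ touches $v$ from
above at $x$. It is a supersolution if $A[\varphi](x)\notin U$ whenever
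$\varphi\in C^2$ touches $v$ from below at $x$. It is a solution if it is
both.
\end{Def}

For a unit vector $\nu$ let $J_\nu=2\nu\otimes\nu-I$. The function
$v=\nu\cdot x$ has $A[v]=\frac12e^{2v}J_\nu$, so it is an entire solution if
$\partial U$ contains the ray through $J_\nu$. Our main result says that
there is no other obstruction.

\begin{thm}\label{main}
Let $n\ge2$ and let $U$ satisfy \eqref{E} and \eqref{S}. Every solution of
\eqref{eq} in $\R^n$ is constant if and only if $\partial U$ contains none
of the rays $\{tJ_\nu:t>0\}$, $|\nu|=1$.
\end{thm}

\begin{rem}
In \cite{Li07}, $U$ is a cone satisfying \eqref{O} and $u$ is a
superharmonic $C^1$ weak solution or $C^{1,1}$ solution. For convex
symmetric cones on which the trace is positive, the theorem was extended to
Lipschitz solutions by Li \cite{Li09}, and to continuous ones by Li, Nguyen
and Wang \cite{LNW1}. The strongest earlier result known to us is that of
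Chu, Li and Li \cite[Theorem 1.2]{CLL}: for a \emph{cone} satisfying
\eqref{E} \emph{and} \eqref{O}, the Liouville theorem holds exactly when
$\operatorname{diag}(1,-1,\dots,-1)\notin\partial U$. They also announce
extensions to certain sets that are not cones. Theorem \ref{main} removes
\eqref{O} and one half of the cone condition. The remaining half \eqref{S},
which appears in the comparison principle of \cite{LNW1}, cannot be removed;
see Example \ref{cyl}. For bounded solutions of the different equation
$\nabla^2u\in\partial U$, convex sets without symmetry are treated in
\cite{FMW}.
\end{rem}

\begin{rem}
For instance, let $Q\ne0$ be positive semidefinite. The Liouville theorem
holds for $\tr(QA[v])=0$ exactly when $2\lambda_1(Q)<\tr Q$. This equation is
conformally invariant only if $Q$ is a multiple of $I$.
\end{rem}

The next two theorems need no condition on the rays. From now on
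\[
m=1\ \text{ if $U$ satisfies \eqref{O}},\qquad m=2\ \text{ otherwise}.
\]

\begin{thm}\label{growth}
Let $U$ satisfy \eqref{E} and \eqref{S}. Every nonconstant solution of
\eqref{eq} in $\R^n$ satisfies
\[
\liminf_{R\to\infty}R^{-1/m}\sup_{B_R}v>0
\qquad\text{and}\qquad
\liminf_{R\to\infty}R^{-1/m}\sup_{B_R}(-v)>0 .
\]
\end{thm}

\begin{rem}
A positive superharmonic function satisfies $u\ge c|x|^{2-n}$ for
$|x|\ge1$. By Theorem \ref{growth}, the hypothesis $\Delta u\le0$ of
\cite{Li07} can be replaced by the much weaker bound $u\ge e^{-o(|x|)}$, or
by $u\le e^{o(|x|)}$. Linear $v$ show that $o(|x|)$ cannot become $O(|x|)$.
\end{rem}

Both results come from a gradient estimate that is independent of the
equation.

\begin{thm}\label{grad}
Let $U$ satisfy \eqref{E} and \eqref{S}. Let $v$ solve \eqref{eq} in $B_R$,
with $v\ge0$ in $B_R$ or $v\le0$ in $B_R$. Then $v$ is locally Lipschitz and
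\[
|\nabla v|\le \frac CR\,(1+|v|)^m\qquad\text{a.e. in }B_{R/2},
\]
where $C$ is an absolute constant.
\end{thm}

The change of exponent in the absence of \eqref{O} is necessary.

\begin{thm}\label{half}
Let $n\ge3$ and $U=\{M:3M_{11}+M_{22}+M_{33}>0\}$. For every $\beta>\frac12$
there is a nonconstant solution of \eqref{eq} in $\R^n$ with
$v\le C_\beta(1+|x|)^\beta$. Hence $m=2$ cannot be lowered in
Theorem \ref{growth} or Theorem \ref{grad}.
\end{thm}

One may ask whether continuity of the solution also suffices for the
nondegenerate equation $f(\lambda(A^u))=1$. Its positive entire solutions
are the bubbles $(a+b|x-\bar x|^2)^{-\frac{n-2}2}$ if they are $C^2$
\cite{LL} or $C^{1,1}_{\rm loc}$ \cite{LNW2,CLL}. The case of continuous
viscosity solutions was raised by Li, Nguyen and Wang \cite{LNW2}. In
general the answer is negative.

\begin{thm}\label{seven}
Let $n=7$. There is a symmetric function
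$f\in C^0(\overline{\Gamma_4})\cap C^{0,1}_{\rm loc}(\Gamma_4)$, homogeneous
of degree one, with
\[
f>0\text{ in }\Gamma_4,\quad f=0\text{ on }\partial\Gamma_4,\quad
\partial_{\lambda_i}f\ge c(K)>0\text{ a.e. on each compact }K\subset\Gamma_4,
\]
for which $f(\lambda(A^u))=1$ has a positive, locally Lipschitz viscosity
solution in $\R^7$ that is not $C^1$.
\end{thm}

\begin{rem}
The equation here is \eqref{eq} with
$U=\{M:\lambda(M)\in\Gamma_4,\ f(\lambda(M))>1\}$. By
\cite[Theorem 1.1]{CLL}, all its entire $C^{1,1}_{\rm loc}$ solutions are
bubbles. We make no claim about concave $f$, such as $\sigma_k^{1/k}$.
Our solution is constant on the leaves of Cartan's isoparametric family in
$S^7$. Nadirashvili and Vl\u adu\c t \cite{NV} earlier used Cartan's cubic
to construct singular solutions of conformal Hessian equations in a ball of
$\R^5$.
\end{rem}

Section 2 proves Theorem \ref{grad} by doubling the variables after a change
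of unknown, a technique due to Ishii and Lions \cite{IL} and Barles
\cite{B}. It takes the place of moving spheres. Section 3 deduces Theorem
\ref{growth}, and then obtains Theorem \ref{main} from a two-point
minimization problem whose minimizers single out a ray in $\partial U$.
The examples are in Section 4.

\section{Properties of solutions and the proof of Theorem \ref{grad}}

From \eqref{E} and \eqref{S} we have
\begin{equation}
M_1\in\overline U,\quad 0<t\le1,\quad M_2>tM_1
\qquad\Longrightarrow\qquad M_2\in U. \label{key}
\end{equation}
If $v$ solves \eqref{eq}, then $v(x_0+Rx)+c$ solves it with $R^2e^{2c}U$ in
place of $U$. This change preserves each of \eqref{E}, \eqref{S} and
\eqref{O}. In this section $C$ and the constants in $O(\cdot)$ are absolute,
and matrices carry the operator norm.

For distinct $x_1,x_2\in B_1$ set
\begin{gather*}
D=|x_1-x_2|,\qquad \nu=\frac{x_1-x_2}D,\qquad \Pi=I-\nu\otimes\nu,\\
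\eta_i=1-|x_i|^2,\qquad\delta=\frac D{\sqrt{\eta_1\eta_2}},\qquad
\epsilon=\frac\delta{\sqrt{1+\delta^2}} .
\end{gather*}
Let $\phi=K\delta^\alpha$, where $K\ge1$ and $0<\alpha\le1$. Since
$\epsilon\le\min\{1,\delta\}$,
\begin{equation}
\epsilon\le\phi/K. \label{eps}
\end{equation}
We use the closed semijets $\overline J^{2,\pm}$ of \cite{CIL}.

\begin{lem}\label{jets}
Let $\zeta\in C^0(B_1)$, and let $\zeta(x_1)-\zeta(x_2)-\phi(x_1,x_2)$ have a
local maximum at a pair of distinct points. At that pair there are
$(p_1,X_1)\in\overline J^{2,+}\zeta(x_1)$,
$(p_2,X_2)\in\overline J^{2,-}\zeta(x_2)$, numbers $r_i>0$ and unit vectors
$\nu_i$ such that
\begin{equation}
p_i=\frac{\alpha\phi}{Dr_i}\,\nu_i,\qquad |r_i-1|\le\epsilon,\qquad
|\nu_i-\nu|\le2\epsilon, \label{first}
\end{equation}
and, for all $\xi_1,\xi_2\in\R^n$, with $S=|\xi_1|+|\xi_2|$,
\begin{equation}
\alpha\phi\left(\frac{X_1(\xi_1,\xi_1)}{|p_1|^2}
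-\frac{X_2(\xi_2,\xi_2)}{|p_2|^2}\right)
\le|\Pi(\xi_1-\xi_2)|^2+C\epsilon S|\xi_1-\xi_2|+C\epsilon^2S^2 .
\label{second}
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{CIL}, for each $\kappa>0$ there are such jets with
$p_1=\nabla_{x_1}\phi$, $p_2=-\nabla_{x_2}\phi$ and
$\operatorname{diag}(X_1,-X_2)\le\nabla^2\phi+\kappa I$.
Differentiating $\ell=\log\delta$ gives the formula for $p_i$, with
\[
r_i=\frac{\epsilon\eta_i}D,\qquad \nu_1=r_1\nu+\epsilon x_1,\qquad
\nu_2=r_2\nu-\epsilon x_2 .
\]
Since $2(x_1-x_2)\cdot x_1=D^2+\eta_2-\eta_1$, we have
$|\nu_1|^2=\epsilon^2(1+\delta^{-2})=1$. Likewise $|\nu_2|=1$.
This proves \eqref{first}.

Let $Z=(\xi_1/|p_1|,\xi_2/|p_2|)$ and $\omega=r_1\xi_1-r_2\xi_2$. From
$\nabla^2\phi=\alpha\phi(\nabla^2\ell+\alpha\nabla\ell\otimes\nabla\ell)$
we obtain
\begin{align*}
\alpha\phi\,\nabla^2\phi(Z,Z)={}&|\omega|^2-2(\nu\cdot\omega)^2
+\epsilon^2\sum_{i=1}^2\big(\eta_i|\xi_i|^2+2(x_i\cdot\xi_i)^2\big)\\
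&+\alpha\big(\nu\cdot\omega+\epsilon x_1\cdot\xi_1+\epsilon x_2\cdot\xi_2\big)^2 .
\end{align*}
This is at most $|\Pi\omega|^2+2\epsilon S|\omega|+3\epsilon^2S^2$, and
$|\omega-(\xi_1-\xi_2)|\le\epsilon S$. Choosing $\kappa$ with
$\alpha\phi\kappa\le\epsilon^2\min_i|p_i|^2$ gives \eqref{second}.
\end{proof}

Below, $\zeta$ is a smooth increasing function of a solution $v$. We write
$v_i=v(x_i)$, and $A_i$ for the value of $A[v]$ computed from the jet
$(p_i,X_i)$ of $\zeta$. Since $\overline U$ and the complement of $U$ are
closed,
\begin{equation}
A_1\in\overline U,\qquad A_2\notin U. \label{incl}
\end{equation}

We first need a qualitative statement. For convex symmetric cones it is
\cite[Theorem 1.1]{LNW1}.

\begin{lem}\label{lip}
Under \eqref{E} and \eqref{S}, solutions of \eqref{eq} are locally Lipschitz.
\end{lem}

\begin{proof}
We may assume that $v$ is a solution near $\overline B_1$ and that $v\ge1$.
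Let $\zeta=\log(e^v-1)$ and $\alpha=1$. It suffices to show that
$\zeta(x_1)-\zeta(x_2)\le K\delta$ for large $K$.

If this fails, then by the uniform continuity of $\zeta$ the difference has
a positive maximum at distinct points of $B_1$. There
$\epsilon\le K^{-1}\operatorname{osc}\zeta\le\frac12$. By \eqref{eps},
$e^{-v_2}-e^{-v_1}\ge cK\epsilon$, where $c>0$ depends only on $\max v$.
A computation gives
\[
A_i=e^{2v_i}(1-e^{-v_i})N_i,\qquad
N_i=X_i+p_i\otimes p_i-\tfrac12(1-e^{-v_i})|p_i|^2I .
\]
Taking $\xi_i=\xi/r_i$ in \eqref{second} yields
$(D/\phi)^2(X_1-X_2)\le C\epsilon^2\phi^{-1}I\le C\epsilon I$. Also
$(D/\phi)p_i=\nu+O(\epsilon)$. Therefore
\[
(D/\phi)^2(N_2-N_1)\ge\big(\tfrac12cK-C\big)\epsilon I>0
\]
for large $K$. As $v_1>v_2$, it follows that $A_2>tA_1$ for some
$t\in(0,1)$. This contradicts \eqref{key} and \eqref{incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
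Let $L$ be a large absolute constant. Rescale $B_{3R/4}$ to $B_1$ and add
$\pm L$ to $v$. Then $v$ is a Lipschitz solution near $\overline B_1$, of one
sign, with $|v|\ge L$. Set
\[
\zeta=(\operatorname{sgn}v)\log|v|\ \text{ if }m=1,\qquad
\zeta=-1/v\ \text{ if }m=2,
\]
so that $d\zeta/dv=|v|^{-m}$. We claim that
\begin{equation}
\zeta(x_1)-\zeta(x_2)\le L\delta^\alpha\quad\text{in }B_1\times B_1,
\qquad \tfrac45\le\alpha<1. \label{claim}
\end{equation}
Letting $\alpha\to1$ then gives $|\nabla\zeta|\le L/(1-|x|^2)$, which is the
theorem.

Suppose that \eqref{claim} fails. Since $\zeta$ is Lipschitz, the quotient
$(\zeta(x_1)-\zeta(x_2))/\delta^\alpha$ tends to zero at the diagonal and at
the boundary of $B_1\times B_1$. So it attains a maximum $K>L$. We apply
Lemma \ref{jets} at a maximum point, where
\[
\phi=\zeta(x_1)-\zeta(x_2)=\int_{v_2}^{v_1}|\tau|^{-m}\,d\tau .
\]

\emph{Step 1: scalar inequalities.} Put
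\[
g=\frac1{v_2}-\frac1{v_1}=\int_{v_2}^{v_1}\frac{d\tau}{\tau^2}>0,\qquad
s_i=|v_i|^{-m/2},\qquad s=\max\{s_1,s_2\}.
\]
Then $g\le\min\{\phi,1/L\}$ and $s^2\le1/L$. We have
\begin{equation}
(s_1-s_2)^2\le\frac{m^2}4\phi g,\qquad s^2g^2\le\frac{\phi g}L,\qquad
s^2\epsilon^2\le\frac{2\phi g}L . \label{scalar}
\end{equation}
The first inequality is Cauchy--Schwarz applied to
$|s_1-s_2|=\frac m2\int_{v_2}^{v_1}|\tau|^{-m/2-1}d\tau$, and the second is
immediate. By \eqref{eps}, the third follows from $g\ge s^2\epsilon/2$.
For $m=2$ this holds because $g=\phi\ge L\epsilon$. For $m=1$ it holds
because $g=s^2(1-e^{-\phi})\ge s^2(1-e^{-\epsilon})$.

\emph{Step 2: a matrix inequality.} The chain rule gives
\[
A_i=\tfrac12e^{2v_i}|v_i|^{2m}|p_i|^2N_i,\qquad
N_i=\frac{2s_i^2X_i}{|p_i|^2}+J_{\nu_i}+\frac{2m}{v_i}\,\nu_i\otimes\nu_i .
\]
If $m=1$, choose rotations $O_i$ with $O_i\nu=\nu_i$ and
$\|O_i-I\|\le2\epsilon$. If $m=2$, take $O_i=I$ and recall that
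$\epsilon\le g/L$. In both cases
\begin{equation}
O_i^T\nu_i=\nu+O(g/L),\qquad O_1^TA_1O_1\in\overline U,\qquad
O_2^TA_2O_2\notin U. \label{align}
\end{equation}
This is the only use of \eqref{O}. Let $\theta=\frac32mg$ and
\[
P=O_2^TN_2O_2-(1+\theta)\,O_1^TN_1O_1 .
\]
By \eqref{align}, the terms of $P$ that do not contain $X_1$ or $X_2$ add up
to
\[
-\theta J_\nu+2mg\,\nu\otimes\nu+O(g/L)
=\tfrac32mg\,\Pi+\tfrac12mg\,\nu\otimes\nu+O(g/L).
\]
For a unit vector $\xi$, use \eqref{second} with
$\xi_1=\sqrt{1+\theta}\,s_1O_1\xi$ and $\xi_2=s_2O_2\xi$. By \eqref{scalar},
\[
\xi_1-\xi_2=(s_1-s_2)\xi+O\big(\sqrt{\phi g/L}\big),\qquad
\epsilon S=O\big(\sqrt{\phi g/L}\big).
\]
Hence the terms of $P(\xi,\xi)$ that contain $X_1$ or $X_2$ add up to at
least
\[
-\frac{m^2}{2\alpha}\,g\,|\Pi\xi|^2-\frac{Cg}{\sqrt L}
\ \ge\ -\frac54mg\,|\Pi\xi|^2-\frac{Cg}{\sqrt L}.
\]
Thus $P\ge(\frac m4-CL^{-1/2})gI>0$ if $L$ is large.

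\emph{Step 3: the contradiction.} The inequality $P>0$ means that
$O_2^TA_2O_2>t\,O_1^TA_1O_1$, where
\[
t=(1+\theta)\,e^{-2(v_1-v_2)}\Big|\frac{v_2}{v_1}\Big|^{2m}
\Big(\frac{r_1}{r_2}\Big)^2 .
\]
Both $\theta$ and $\log|v_2/v_1|$ are at most $C(v_1-v_2)/L$. So is
$\log(r_1/r_2)$, since
\[
\log\frac{r_1}{r_2}\le\log\frac{1+\epsilon}{1-\epsilon}
=2\operatorname{arsinh}\delta\le4\delta^\alpha\le\frac{4\phi}L .
\]
Therefore $t<1$ for large $L$, and \eqref{key} contradicts \eqref{align}.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{growth}}

Throughout this section $U$ satisfies \eqref{E} and \eqref{S}. After a
dilation, Theorem \ref{growth} is contained in the following lemma.

\begin{lem}\label{spread}
For $a<b$ there are $c,R_0>0$, depending only on $a$ and $b$, with the
following property. If a solution of \eqref{eq} in $\R^n$ takes the values
$a$ and $b$ in $\overline B_1$, then
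\[
\max_{\overline B_R}v\ge cR^{1/m},\qquad
\min_{\partial B_R}v\le-cR^{1/m}\qquad\text{for }R\ge R_0 .
\]
\end{lem}

\begin{proof}
Let $R\ge4$, and let $v_+$ and $v_-$ be the maximum and minimum of $v$ on
$\overline B_R$. There is a segment in $\overline B_1$ along which $v$ passes
from $a$ to $b$ and stays in $[a,b]$. Theorem \ref{grad}, applied to $v-v_+$
and to $v-v_-$, gives
\[
(b-a)R\le C(1+v_+-a)^m,\qquad (b-a)R\le C(1+b-v_-)^m .
\]
It remains to see that $v_-$ is attained on $\partial B_R$. If not, then for
small $\tau>0$ the function $e^v/(1+\tau|x|^2)$ has an interior minimum
$\gamma>0$. So $\varphi=\log(\gamma(1+\tau|x|^2))$ touches $v$ from below.
But $A[\varphi]=2\gamma^2\tau I$ lies in $U$ by \eqref{key}, because
$0\in\overline U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw that a ray in $\partial U$ gives a linear solution. Conversely, let
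$v$ be a nonconstant solution in $\R^n$. We shall touch $v$ from above by a
function with $A\approx t_1J_\nu$, and from below by one with
$A\approx t_2J_\nu$, where $t_1$ is large, $t_2$ is small, and $\nu$ is the
same.

\emph{Step 1: admissible pairs.} For $x\ne y$ define
\[
\Theta_1(x,y)=v(x)-\log|x-y|-1,\qquad \Theta_2(x,y)=\log|x-y|-v(y)-1,
\]
and let $\mathcal P$ be the open set where both are positive. The equation
and the $\Theta_i$ are invariant under the rescalings
$v\mapsto v(x_0+r\,\cdot)-\log r$.

Rescale so that $v$ is nonconstant in $B_1$. For large $R$, Lemma
\ref{spread} provides $x'\in\overline B_R$ and $y'\in\partial B_{2R}$ with
\[
\Theta_i(x',y')\ge c\sqrt R-\log(3R)-1,\qquad i=1,2 .
\]
So $\mathcal P\neq\emptyset$. If $(x,y)\in\mathcal P$, then the rescaling with
$x_0=x$ and $r=|x-y|$ takes the values $\pm1$ in $\overline B_1$, and the same
argument applies with absolute constants. Take $R$ to be a large multiple of
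$k^2$. We find that for every $(x,y)\in\mathcal P$ and $k\ge1$ there is
$(x',y')\in\mathcal P$ with
\begin{equation}
\Theta_1(x',y'),\ \Theta_2(x',y')\ge k,\qquad
|x'-x|+|y'-x|\le Ck^2|x-y|. \label{comp}
\end{equation}

\emph{Step 2: minimization.} For large $k$ and $0<\tau<1$, minimize
$E(x,y)+\tau|x|^2$ over $\mathcal P$, where
\[
E(x,y)=|x-y|\exp\Big(\frac k{\Theta_1(x,y)}+\frac k{\Theta_2(x,y)}\Big).
\]
On a sublevel set, $x$ and $y$ are bounded. So $|x-y|\ge e^{v(y)}$ is bounded
away from zero, and then so are $\Theta_1$ and $\Theta_2$. Hence a minimizer
$(x_1,x_2)\in\mathcal P$ exists. Write $D=|x_1-x_2|$,
$\nu=(x_1-x_2)/D$, $E_0=E(x_1,x_2)\ge D$ and $\theta_i=\Theta_i(x_1,x_2)$.

For fixed $k$ the minimum value stays bounded as $\tau\to0$, and it dominates
$D+\tau|x_1|^2$. So we can fix $\tau=\tau(k)$ such that
\begin{equation}
\tau(|x_1|+D)\le k^{-4}. \label{tau}
\end{equation}
Comparing the minimizer with the pair given by \eqref{comp}, we get
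$E_0\le Ck^2D$. Therefore $k/\theta_i\le\log(Ck^2)$. As $k\to\infty$,
\begin{equation}
\theta_i\to\infty,\qquad \rho_i:=\theta_i^2/k\to\infty. \label{large}
\end{equation}

\emph{Step 3: test functions.} Near $x_1$ and $x_2$ respectively, define
\begin{align*}
h_1(x)&=\log\big(E_0+\tau|x_1|^2-\tau|x|^2\big)-\log|x-x_2|
-\frac k{\Theta_2(x,x_2)},\\
h_2(y)&=\log E_0-\log|x_1-y|-\frac k{\Theta_1(x_1,y)} .
\end{align*}
These functions are smooth, since each involves $v$ only at a fixed point.
We have $h_i(x_i)=k/\theta_i>0$. By \eqref{tau} and \eqref{large}, as
$k\to\infty$,
\[
D\nabla h_1(x_1)=-\nu+o(1),\qquad D\nabla h_2(x_2)=\nu+o(1),\qquad
D^2\,\nabla^2h_i(x_i)=O(1).
\]
Minimality says that $k/\Theta_1(x,x_2)\ge h_1(x)$ and
$k/\Theta_2(x_1,y)\ge h_2(y)$. Thus
\[
\varphi_1(x)=\log|x-x_2|+1+\frac k{h_1(x)},\qquad
\varphi_2(y)=\log|x_1-y|-1-\frac k{h_2(y)}
\]
touch $v$ from above at $x_1$ and from below at $x_2$, respectively.
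At $x_i$ we have $k/h_i^2=\rho_i$ and $k/h_i^3=\rho_i^2/\theta_i$, so
\[
D\nabla\varphi_i(x_i)=\rho_i(\nu+o(1)),\qquad
D^2\,\nabla^2\varphi_i(x_i)=o(\rho_i^2).
\]
Consequently $A[\varphi_i](x_i)=t_i(J_\nu+o(1))$, with
\[
t_1=\tfrac12\rho_1^2e^{2\theta_1+2}\to\infty,\qquad
t_2=\tfrac12\rho_2^2e^{-2\theta_2-2}\le\theta_2^4e^{-2\theta_2}\to0 .
\]

Along a subsequence, $\nu\to\bar\nu$. Fix $t>0$, so that $t_2<t<t_1$ for
large $k$. By \eqref{S} and the definition of a solution,
\[
\frac t{t_1}A[\varphi_1](x_1)\in\overline U,\qquad
\frac t{t_2}A[\varphi_2](x_2)\notin U .
\]
Both matrices tend to $tJ_{\bar\nu}$. Hence
$tJ_{\bar\nu}\in\overline U\setminus U=\partial U$ for every $t>0$.
\end{proof}

\section{An example and the proof of Theorem \ref{half} and Theorem \ref{seven}}

We begin by showing that \eqref{S} cannot be dropped, or exchanged for the
other half of the cone condition, even if \eqref{O} holds and
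$\Delta u\le0$.

\begin{exa}\label{cyl}
Let $n\ge4$ and $U=\Sn_+\cup\{M:\lambda_2(M)>2,\ \tr M>0\}$. This set
satisfies \eqref{E}, \eqref{O} and $tU\subset U$ for $t\ge1$. Its boundary
contains $0$. It contains no $tI$ and no $tJ_\nu$ with $t>0$, the latter
because $\tr J_\nu<0$. Put $r=|(x_1,\dots,x_{n-1})|$, and let $w=1+r^2$ for
$r\le1$ and $w=2r$ for $r\ge1$. The eigenvalues of $A[\log w]$ are
\[
(2,\dots,2,-2r^2)\ \text{ for }r<1,\qquad
(2,\dots,2,-2,-2)\ \text{ for }r>1,
\]
so $A[\log w]\in\partial U$ in both regions. Moreover $w$ is $C^1$, and the
Hessian of a test function at $r=1$ bounds both one-sided Hessians of $w$.
Thus $\log w$ is a nonconstant entire $C^{1,1}$ solution.
\end{exa}

\begin{proof}[Proof of Theorem \ref{half}]
It suffices to treat $n=3$, since a solution can then be extended to be
independent of the other variables. The equation is
\begin{equation}
\mathcal Lv+q(\nabla v,\nabla v)=0, \label{kpz}
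\end{equation}
where $\mathcal L=3\partial_{11}+\partial_{22}+\partial_{33}$ and
$q(y,z)=\frac12(y_1z_1-3y_2z_2-3y_3z_3)$. The vectors
\[
p_k=2^{-k}\Big(\sqrt3,\ \cos\frac1k,\ \sin\frac1k\Big),\qquad k\ge1,
\]
satisfy $|p_k|=2^{1-k}$, $q(p_k,p_k)=0$, and
$q(p_j,p_k)\ge c\,2^{-j-k}k^{-4}$ for $j<k$. Fix $0<a<1$ and a large constant
$\Lambda$, and set
\[
S_k=\Lambda k^62^k,\qquad T_k=S_k^{1+a},\qquad
\ell_k(x)=p_k\cdot x+(2k^2)^{1/a}\,T_k .
\]
Each $\ell_k$ solves \eqref{kpz}.

For $N\ge1$ define a smooth function $\psi<\min_{k\le N}\ell_k$ on $\R^3$ by
\[
\sum_{k=1}^N\Big(\frac{T_k}{d_k}\Big)^a=1,\qquad d_k=\ell_k-\psi .
\]
Then $d_k\ge T_k$. Also $\psi\ge-|x|$, because $|p_k|\le1$ and
$\sum_k(2k^2)^{-1}<1$. We claim that $\psi$ is a subsolution. Let $\omega_k$
be proportional to $T_k^ad_k^{-1-a}$, with $\sum_k\omega_k=1$. Implicit
differentiation gives
\[
\nabla\psi=\sum_k\omega_kp_k,\qquad
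\nabla^2\psi=-(1+a)\sum_k\frac{\omega_k}{d_k}
(p_k-\nabla\psi)\otimes(p_k-\nabla\psi).
\]
The first formula shows that
\[
q(\nabla\psi,\nabla\psi)\ge c\,\Sigma,\qquad
\Sigma:=\sum_{j<k}\omega_j\omega_k2^{-j-k}k^{-4}.
\]
By Cauchy--Schwarz, for each $k$,
\[
|p_k-\nabla\psi|^2\le C\sum_{j:\,j<k}\omega_j4^{-j}
+C4^{-k}\sum_{j:\,j>k}j^2\omega_j^2 .
\]
Exchanging the names of the indices in the second sum, we get
\[
|\nabla^2\psi|\le C\sum_{j<k}\omega_j\omega_k4^{-j}
\Big(\frac1{d_k}+\frac{k^2\omega_k}{d_j}\Big).
\]
Here $1/d_k\le1/S_k$. Also $\omega_k/d_j\le1/S_k$, because
\[
\omega_k^{1+a}\le\frac{\omega_k}{\omega_j}
=\frac{T_k^a\,d_j^{1+a}}{T_j^a\,d_k^{1+a}}\le\frac{d_j^{1+a}}{T_k}.
\]
So $|\nabla^2\psi|\le C\Sigma/\Lambda$, with $C$ absolute. The claim follows
for a large $\Lambda$ independent of $N$.

Let $\mathcal Lh=0$ in $B_N$ and $h=e^\psi$ on $\partial B_N$. Since
$q(y,y)\le3y_1^2+y_2^2+y_3^2$, the function $\log h$ is a supersolution of
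\eqref{kpz}, and $\mathcal Le^\psi\ge0$. Thus
$\min\{\log h,\ell_1,\dots,\ell_N\}$ is a supersolution which lies above
$\psi$ and equals $\psi$ on $\partial B_N$. We now use
\cite[Theorem 1.5]{LNW1}: for an open cone satisfying \eqref{E} and a bounded
domain, there is a continuous solution between an ordered subsolution and
supersolution with the same boundary values. It gives solutions $v_N$ in
$B_N$ with
\[
-|x|\le v_N\le\min_{k\le N}\ell_k .
\]
By Theorem \ref{grad}, applied on each ball after adding a constant, a
subsequence converges locally uniformly. The limit is an entire solution $v$
with $v\le\inf_k\ell_k$. It is nonconstant because $v\le\ell_1$. Finally
$\ell_k\le2^{1-k}|x|+C_a2^{(1+2a)k}$. Choosing $2^k$ comparable to
$(1+|x|)^{1/(2+2a)}$ gives
\[
v\le C_a(1+|x|)^{\frac{1+2a}{2+2a}},
\]
and the exponent tends to $\frac12$ as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
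\emph{Step 1: the function $f$.} For $a,b>0$ define $h(a,b)$ by
\[
\frac3{h(a,b)}=y+z+2\sqrt{y^2-yz+z^2},\qquad y=\frac1a,\quad z=\frac1b .
\]
The $y$-derivative of the right side is $1+(2y-z)(y^2-yz+z^2)^{-1/2}$. It is
positive, since $(z-2y)^2<y^2-yz+z^2$ when $y<z$. Thus $h$ is smooth,
symmetric and homogeneous of degree one, with positive partial derivatives.
Letting $a\to\infty$ shows that $h(a,b)<b$.

On $\Gamma_4$, the function $G=\sigma_4^{1/4}$ has positive partial
derivatives, and the fourth largest entry $\lambda_4$ is positive. Set
$b=\min\{\lambda_4,G\}$ and
\[
f=h\Big(\frac{G^2}b,\,b\Big)=\frac{3G}{s+2\sqrt{s^2-3}},\qquad
s=\frac bG+\frac Gb .
\]
Regard $f$ as a smooth function of $(G,b)$ for $0<b\le G$. The first
expression shows that $\partial_Gf>0$, and the second that
$\partial_bf\ge0$ and $0<f\le\frac34G$. The function $b$ is symmetric,
homogeneous, locally Lipschitz and nondecreasing in each entry of $\lambda$.
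So $f$ has all the properties stated in the theorem. In addition,
\begin{equation}
f<\lambda_4\ \text{ in }\Gamma_4,\qquad
f(a,a,b,b,0,0,0)=h(a,b)\ \text{ for }a\ge b>0. \label{fprop}
\end{equation}

\emph{Step 2: the solution.} For a positive function $W$ on the unit sphere
$S^7$ let
\[
A_W=W\nabla^2W+\tfrac12(W^2-|\nabla W|^2)I .
\]
Let $\pi:\R^7\to S^7$ be inverse stereographic projection, and let
$w(y)=\frac12(1+|y|^2)W(\pi(y))$. Then $A[\log w]$ and $A_W$ have the same
eigenvalues at corresponding points, namely those of the Schouten tensor of
$W^{-2}g_{S^7}$. So it suffices to find a Lipschitz viscosity solution of
\begin{equation}
f(\lambda(A_W))=\tfrac32\qquad\text{on }S^7 \label{sphere}
\end{equation}
that fails to be differentiable at more than one point. We then take
$u=(\sqrt{2/3}\,w)^{-5/2}$.

Identify $\R^8$ with the traceless Hermitian $3\times3$ matrices, with
$|x|^2=\tr x^2$. Let $\mu_1\ge\mu_2\ge\mu_3$ be the eigenvalues of $x$, and
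define
\[
H=\sqrt{3/2}\;\mu_1,\qquad W=1+H|_{S^7}.
\]

\emph{Step 3: points where $\mu_1>\mu_2$.} Here $H$ is smooth. By unitary
invariance we may take $x$ diagonal, and then
\[
\mu_1(x+E)=\mu_1+E_{11}+\sum_{j=2,3}\frac{|E_{1j}|^2}{\gamma_j}+O(|E|^3),
\qquad \gamma_j=\mu_1-\mu_j .
\]
So the Euclidean gradient of $H$ has length $1$. The nonzero eigenvalues of
the Euclidean Hessian $\bar\nabla^2H$ are $\sqrt{3/2}/\gamma_j$, $j=2,3$,
each of multiplicity two, with eigenvectors tangent to $S^7$. As $H$ is
homogeneous of degree one, $\nabla^2W=\bar\nabla^2H-HI$ on the tangent
space and $|\nabla W|^2=1-H^2$. Hence $A_W=W\bar\nabla^2H$, and
\[
\lambda(A_W)=(a,a,b,b,0,0,0),\qquad
a=\sqrt{3/2}\,\frac W{\gamma_2},\quad b=\sqrt{3/2}\,\frac W{\gamma_3}.
\]
From $\tr x=0$ and $|x|=1$ we get $\gamma_2+\gamma_3=3\mu_1=\sqrt6\,H$ and
$\gamma_2^2-\gamma_2\gamma_3+\gamma_3^2=\frac32$. By \eqref{fprop},
\[
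f(\lambda(A_W))=h(a,b)=\frac{3\sqrt{3/2}\;W}{\sqrt6\,H+\sqrt6}=\frac32 .
\]

\emph{Step 4: points where $\mu_1=\mu_2$.} These form the four-dimensional
manifold
\[
\mathcal N=\big\{(I-3zz^*)/\sqrt6:\ z\in\mathbb C^3,\ |z|=1\big\},
\]
on which $W=\frac32$. By invariance it suffices to consider
$x=\operatorname{diag}(1,1,-2)/\sqrt6$. With
$E=\operatorname{diag}(1,-1,0)/\sqrt2$ and $t$ small,
\[
\mu_1(x\cos t+E\sin t)=\frac{\cos t}{\sqrt6}+\frac{|\sin t|}{\sqrt2}.
\]
So $W$ is not differentiable at $x$, and no $C^2$ function touches it there
from above.

Suppose that $\varphi$ touches $W$ from below at $x$. Every unit vector
$\xi\in T_x\mathcal N$ is tangent to a curve in $\mathcal N$ given by
$z\cos t+z'\sin t$, with $z,z'$ orthonormal in $\mathbb C^3$. This curve is a
circle of radius $\sqrt3/2$, so its geodesic curvature in $S^7$ is
$1/\sqrt3$. Along it $\varphi$ has a local maximum at $x$. Therefore
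$\nabla^2\varphi(\xi,\xi)\le|\nabla\varphi|/\sqrt3$, and
\[
A_\varphi(\xi,\xi)\le\frac{\sqrt3}2|\nabla\varphi|+\frac98
-\frac12|\nabla\varphi|^2\le\frac32 .
\]
This holds on a four-dimensional subspace of a seven-dimensional space, so
$\lambda_4(A_\varphi)\le\frac32$. By \eqref{fprop}, either
$\lambda(A_\varphi)\notin\Gamma_4$ or $f(\lambda(A_\varphi))<\frac32$.
Hence $W$ is a viscosity solution of \eqref{sphere}.
\end{proof}

\end{document}
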